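\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\I}{\mathbb I}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\qt}{\widetilde{q}}
\newcommand{\NA}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ot}{\otimes}
\newcommand{\roots}{\boldsymbol{\Delta}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lv}{\operatorname{lv}}
\newcommand{\GK}{\operatorname{GKdim}}

\begin{document}

\title[Nichols algebras of rank two with finite GK-dimension]{A short proof that Nichols algebras of diagonal type, rank two and finite GK-dimension have finitely many roots}
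\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Andruskiewitsch, Angiono and Heckenberger showed in \texttt{\small arXiv:1803.08804} that a Nichols algebra of diagonal type and finite Gelfand-Kirillov dimension has a finite root system if its rank is 2, and that it cannot be of affine Cartan type. We give a short proof that needs neither a classification nor a case-by-case study of braidings. The main tool is an analogue of Peterson's recursion for root multiplicities, obtained by computing one determinant in two ways.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

The subject of this paper is the relation between the Gelfand-Kirillov dimension, written $\GK$, of a Nichols algebra of diagonal type and its root system. Andruskiewitsch, Angiono and Heckenberger proposed the following.

\begin{conjecture}\label{conjecture:main} \cite[Conjecture 1.5]{AAH1}
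Let $V$ be a braided vector space of diagonal type, of dimension $\theta\in\N$. If $\GK\NA(V)<\infty$, then the root system of $\NA(V)$ is finite.
\end{conjecture}

It reduces the classification of these algebras to that of the finite root systems, carried out in \cite{H-classif}. We give a new proof of the main result of \cite{AAH2}:

\begin{theorem}\label{theorem:main}
The statement of Conjecture \ref{conjecture:main} is true when
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{it:affine} $V$ is of affine Cartan type, or
\item\label{it:rank2} $\theta=2$.
\end{enumerate}
\end{theorem}

The difficult part is \ref{it:rank2}. Its proof in \cite{AAH2} rests on computations with skew-derivations and on Hopf subquotients of $\NA(V)$. These are followed by an analysis of the possible Cartan matrices, numerical checks at particular roots of unity, and a comparison with \cite[Table 1]{H-classif}. Rank 2 is also the subject of the thesis \cite{HH}. Angiono and Garc\'ia Iglesias later settled the Conjecture in every rank \cite{AG1,AG2}, partly by computer, taking \ref{it:rank2} as their starting point.

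Our proof only looks at the Hilbert series. From the theory of Nichols algebras it uses the PBW theorem and the basic properties of reflections. It has three ingredients.
\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\circ$}
\item If $\GK\NA(V)<\infty$, then only $O(\log n)$ roots have degree at most $n$.
\item If a lattice point $\alpha$ is not proportional to a root, then a certain product over all decompositions $\alpha=x\beta+y\gamma$, with $\beta,\gamma$ positive roots, equals $1$.
\item In rank 2, an infinite root system of logarithmic growth is too sparse for this. There are two lattice points whose products differ in exactly one factor.
\end{itemize}

The first ingredient is a quantitative form of an argument of Rosso \cite[Lemma 19]{R}, see also \cite[\S 2.3.2]{AAH1}. It yields \ref{it:affine} in the same way as in \cite{AAH2}. The idea of examining the eigenvalues of a product of reflections, used in Lemma \ref{lemma:asymptotes}, occurs in \cite[\S 4.2]{AAH2}. The second ingredient comes from Proposition \ref{prop:recursion}, which is modelled on Peterson's formula for Kac-Moody algebras \cite[Exercises to Chapter 11]{K}. We are not aware of an earlier version for Nichols algebras. Other determinants, those of shuffle maps, were used in \cite{HZ} to decide when $\NA(V)$ is free.

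Section \ref{section:preliminaries} states the results that we quote. Section \ref{section:general} contains the first two ingredients, valid in any rank; part \ref{it:affine} is Proposition \ref{prop:affine}. Part \ref{it:rank2} is Theorem \ref{th:rank2}, proved in \S\ref{subsec:proof} by means of the two Lemmas in \S\ref{subsec:lemmas}.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Conventions}
We work over an algebraically closed field $\ku$ of characteristic $0$. We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, $\I=\{1,\dots,\theta\}$ and $(n)_z=1+z+\dots+z^{n-1}$. The standard basis of $\Z^\theta$ is $(\alpha_i)_{i\in\I}$, and $|\alpha|$ is the sum of the absolute values of the coordinates of $\alpha$.

Throughout, $V$ has a basis $(x_i)_{i\in\I}$ and the braiding $c(x_i\ot x_j)=q_{ij}x_j\ot x_i$, where $q_{ij}\in\ku^\times$. Let $q$ be the bicharacter of $\Z^\theta$ with $q(\alpha_i,\alpha_j)=q_{ij}$, and set
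\begin{align*}
\qt(\alpha,\beta)&=q(\alpha,\beta)q(\beta,\alpha), & \qt_{ij}&=q_{ij}q_{ji}.
\end{align*}
The \emph{diagram} of $V$ is the family of the scalars $q_{ii}$ and $\qt_{ij}$. It carries the same information as the function $\alpha\mapsto q(\alpha,\alpha)$.

The Nichols algebra $\NA=\NA(V)=\bigoplus_{\alpha\in\N_0^\theta}\NA^\alpha$ is a connected graded braided Hopf algebra, generated by the primitive elements $x_i\in\NA^{\alpha_i}$, see \cite{AS}. Its braiding is $c(x\ot y)=q(\beta,\gamma)\,y\ot x$ for $x\in\NA^\beta$, $y\in\NA^\gamma$. Its Hilbert series is
\[
H=\sum_\alpha h_\alpha t^\alpha\in\Z[[t_1,\dots,t_\theta]],\qquad h_\alpha=\dim\NA^\alpha .
\]

\subsection{Nichols algebras of diagonal type}
For $\beta\in\Z^\theta$, let $N_\beta$ be the least $n\in\N$ with $(n)_{q(\beta,\beta)}=0$, or $\infty$ if there is none. Thus $N_\beta\ge2$. We agree that $\infty$ divides no positive integer. We shall use four standard facts.

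\begin{enumerate}[leftmargin=*,label=\rm{(F\arabic*)}]
\item\label{F:pbw} \cite{Kh}; see \cite[\S 3]{H-inv}. There is a totally ordered set $L$ of homogeneous elements of $\NA$ such that the products $\ell_1^{n_1}\cdots\ell_k^{n_k}$, with $k\geq 0$, $\ell_1>\dots>\ell_k$ in $L$ and $0<n_i<N_{\deg\ell_i}$, form a basis of $\NA$.
\end{enumerate}

The set of \emph{positive roots} is $\roots_+=\{\deg\ell:\ell\in L\}$, and the \emph{root system} is $\roots=\roots^V=\roots_+\cup-\roots_+$. The \emph{multiplicity} $m_\beta=m_{-\beta}$ of $\beta\in\roots_+$ is the number of $\ell\in L$ of degree $\beta$. Hence
\begin{equation}\label{eq:hilbert}
H=\prod_{\beta\in\roots_+}\Big(\frac{1-t^{N_\beta\beta}}{1-t^\beta}\Big)^{m_\beta},
\end{equation}
where $t^{\infty\beta}=0$. By induction on the degree, $H$ and the diagram determine the roots and their multiplicities. Also, $m_{\alpha_i}=1$ and $\pm\alpha_i$ are the only roots proportional to $\alpha_i$.

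\begin{enumerate}[leftmargin=*,label=\rm{(F\arabic*)},resume]
\item\label{F:twist} \cite[Proposition 3.9]{AS}. The series $H$ depends only on the diagram of $V$. Hence so do the roots and their multiplicities.

\item\label{F:string} \cite[Lemma 14]{R}, \cite{Kh}. Let $i\neq j$. If $(k+1)_{q_{ii}}(1-q_{ii}^k\qt_{ij})\ne0$ for $0\le k<n$, then $(\ad_cx_i)^nx_j\neq0$ and its degree $n\alpha_i+\alpha_j$ is a root.
\end{enumerate}

One says that $V$ \emph{can be reflected at} $i$ if the integers
\[
c_{ij}=-\min\{k\in\N_0:(k+1)_{q_{ii}}(1-q_{ii}^k\qt_{ij})=0\},\qquad j\ne i,
\]
exist. In that case put $c_{ii}=2$ and define an involution $s_i$ of $\Z^\theta$ by $s_i\alpha_j=\alpha_j-c_{ij}\alpha_i$. Let $\cR^i(V)$ be the braided vector space with matrix $(q(s_i\alpha_j,s_i\alpha_k))_{j,k\in\I}$.

\begin{enumerate}[leftmargin=*,label=\rm{(F\arabic*)},resume]
\item\label{F:reflection} \cite[Proposition 1]{H-inv}. The map $s_i$ is a bijection $\roots^V\to\roots^{\cR^i(V)}$ that preserves multiplicities.
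\end{enumerate}

If $\roots$ is finite, then by \ref{F:string} and \ref{F:reflection} all iterated reflections of $V$ exist and have finitely many roots. They are finite in number, since each is determined by a basis of $\Z^\theta$ contained in $\roots$. So the generalized root system in the sense of \cite{AAH2} is finite exactly when $\roots$ is.

\begin{remark}\label{rem:cartan-vertex}
If $\qt_{ij}=q_{ii}^{c_{ij}}$ for all $j\neq i$, then $\cR^i(V)$ and $V$ have the same diagram. Indeed, if $s_i\alpha=\alpha-k\alpha_i$, then $\qt(\alpha_i,\alpha)=q_{ii}^k$, and therefore
$q(s_i\alpha,s_i\alpha)=q(\alpha,\alpha)\,\qt(\alpha_i,\alpha)^{-k}q_{ii}^{k^2}=q(\alpha,\alpha)$.
\end{remark}

\section{General results}\label{section:general}

\subsection{The number of roots}

\begin{lemma}\label{lemma:log}
If $\GK\NA(V)<\infty$, then the number of roots $\beta$ with $|\beta|\le n$ is $O(\log n)$. In particular, $\roots$ contains no infinite arithmetic progression $\{\alpha+k\delta:k\in\N\}$, $\delta\neq0$.
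\end{lemma}

\begin{proof}
There is $D$ such that $\sum_{|\alpha|\le n}h_\alpha\le n^D$ for all $n\ge2$. Suppose that $r\geq1$ elements of $L$ have total degree at most $n$. Their $2^r$ square-free ordered products are linearly independent by \ref{F:pbw}, and have total degree at most $rn$. Thus $2^r\le(rn)^D$, whence $r=O(\log n)$.
\end{proof}

The space $V$ is of \emph{Cartan type} if $\qt_{ij}=q_{ii}^{a_{ij}}$ for some integers $a_{ij}\le0$, $i\ne j$. One takes the $a_{ij}$ as large as possible and sets $a_{ii}=2$; then $c_{ij}=a_{ij}$.

\begin{prop}\label{prop:affine}
If $V$ is of Cartan type and the matrix $(a_{ij})$ is affine, then $\GK\NA(V)=\infty$.
\end{prop}

\begin{proof}
By Remark \ref{rem:cartan-vertex}, \ref{F:twist} and \ref{F:reflection}, $\roots$ is stable under the Weyl group of $(a_{ij})$. So it contains the real roots of $(a_{ij})$. These are stable under translation by some $\delta\neq0$ \cite[Proposition 6.3]{K}, and Lemma \ref{lemma:log} applies.
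\end{proof}

\subsection{A recursion for the multiplicities}
For $\beta\in\roots_+$ and $x\in\N$, set
\[
e_\beta(x)=\begin{cases}1 & \text{if } N_\beta\nmid x,\\ 1-N_\beta & \text{if } N_\beta\mid x.\end{cases}
\]
For $\alpha\in\N_0^\theta$, define
\[
v_\alpha=\sum_{\substack{\beta\in\roots_+,\ x\in\N\\ x\beta=\alpha}} m_\beta\, e_\beta(x)\,\beta\ \in\ \Z^\theta .
\]
Let $D_i=t_i\,\partial/\partial t_i$ and $C_i=(D_iH)/H$. By \eqref{eq:hilbert},
\begin{equation}\label{eq:logder}
(C_1,\dots,C_\theta)=\sum_\alpha v_\alpha t^\alpha .
\end{equation}
Finally, let $\rho$ be the character of $\Z^\theta$ with $\rho(\alpha_i)=q_{ii}$.

\begin{prop}\label{prop:recursion}
For every $\alpha\in\N_0^\theta$,
\begin{equation}\label{eq:recursion}
\prod_{\beta+\gamma=\alpha}q(v_\beta,v_\gamma)=q(\alpha,v_\alpha)\,\rho(v_\alpha)^{-1},
\end{equation}
where $\beta,\gamma$ run through $\N_0^\theta$.
\end{prop}

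\begin{proof}
Let $\Delta(x)=x_{(1)}\ot x_{(2)}$ be the coproduct and $\cS$ the antipode of $\NA$. We view $\NA\ot\NA$ as an algebra with the braided product, so that $\Delta$ is multiplicative. Consider the following operators on the finite-dimensional space $(\NA\ot\NA)^\alpha=\bigoplus_{\beta+\gamma=\alpha}\NA^\beta\ot\NA^\gamma$:
\begin{align*}
X(x\ot y)&=(x\ot1)\Delta(y), \\ Y(x\ot y)&=\Delta(x)(1\ot y), \\ Z(x\ot y)&=\Delta(x)(y\ot1).
\end{align*}
Since $\NA$ is connected, $X-\id$ and $Zc^{-1}-\id$ strictly raise the total degree of the first tensor factor, while $Y-\id$ strictly lowers it. Hence $\det X=\det Y=1$ and $\det Z=\det c$. On the other hand, $Y(\id\ot\cS)X=Z$, because
\[
\Delta(xy_{(1)})\big(1\ot\cS(y_{(2)})\big)=\Delta(x)\big(y_{(1)}\ot y_{(2)}\cS(y_{(3)})\big)=\Delta(x)(y\ot1).
\]
We conclude that $\det c=\det(\id\ot\cS)$ on $(\NA\ot\NA)^\alpha$.

Now we square this equality. The operator $c^2$ acts on $\NA^\beta\ot\NA^\gamma$ by the scalar $\qt(\beta,\gamma)$. For $x\in\NA^\beta$ and $y\in\NA^\gamma$ we have $\cS(xy)=q(\beta,\gamma)\cS(y)\cS(x)$, so $\cS^2(xy)=\qt(\beta,\gamma)\cS^2(x)\cS^2(y)$. As $\cS^2(x_i)=x_i$, it follows that $\cS^2$ acts on $\NA^\gamma$ by the scalar $q(\gamma,\gamma)\rho(\gamma)^{-1}$. Therefore
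\begin{equation}\label{eq:determinants}
\prod_{\beta+\gamma=\alpha}q(\beta,\gamma)^{2h_\beta h_\gamma}
=\prod_{\beta+\gamma=\alpha}\big(q(\gamma,\gamma)\rho(\gamma)^{-1}\big)^{h_\beta h_\gamma}.
\end{equation}

Let $A$ be the group $\ku^\times$ written additively, and let $[z]\in A$ correspond to $z\in\ku^\times$. The formal power series with coefficients in $A$ form a module over $\Z[[t_1,\dots,t_\theta]]$. In this module, the equalities \eqref{eq:determinants} for all $\alpha$ say that
\[
\sum_{i,j\in\I}\big(2\,D_iH\cdot D_jH-H\cdot D_iD_jH+\delta_{ij}\,H\cdot D_iH\big)\,[q_{ij}]=0 .
\]
We multiply by $H^{-2}$ and use $(D_iD_jH)/H=C_iC_j+D_iC_j$ to get
\[
\sum_{i,j\in\I}\big(C_iC_j-D_iC_j+\delta_{ij}C_i\big)\,[q_{ij}]=0 .
\]
By \eqref{eq:logder}, the vanishing of the coefficient of $t^\alpha$ is \eqref{eq:recursion}.
\end{proof}

We only need the case when $\alpha$ is not proportional to any root. Then $v_\alpha=0$, and expanding the left-hand side of \eqref{eq:recursion} gives
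\begin{equation}\label{eq:nonroot}
\prod_{\substack{\beta,\gamma\in\roots_+,\ x,y\in\N\\ x\beta+y\gamma=\alpha}} q(\beta,\gamma)^{m_\beta m_\gamma e_\beta(x)e_\gamma(y)}=1 .
\end{equation}
For example, if $\alpha_1+\alpha_2$ is not a root, then \eqref{eq:nonroot} gives $\qt_{12}=1$.

\section{Rank 2}\label{section:rank2}

The goal of this Section is the remaining part of Theorem \ref{theorem:main}.

\begin{theorem}\label{th:rank2}
If $\theta=2$ and $\GK\NA(V)<\infty$, then $\roots$ is finite.
\end{theorem}

We argue by contradiction: \emph{from now on $\theta=2$, $\GK\NA(V)<\infty$ and $\roots$ is infinite}. We write $(a,b)$ for $a\alpha_1+b\alpha_2$ and call $\lv(a,b)=b$ its \emph{level}.

\subsection{Lemmas for $\theta=2$}\label{subsec:lemmas}

\begin{lemma}\label{lemma:symmetry}
We have $\qt_{12}\ne1$, and some $w\in SL_2(\Z)$ of infinite order preserves $\roots$ and the multiplicities.
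\end{lemma}

\begin{proof}
Given a basis $\beta,\gamma$ of $\Z^2$, let $f$ be the linear map with $f\alpha_1=\beta$, $f\alpha_2=\gamma$, and let $U$ be the braided vector space with matrix $(q(f\alpha_i,f\alpha_j))$. Call the ordered pair $(\beta,\gamma)$ a \emph{base} if $f$ maps $\roots^U$ onto $\roots$ preserving multiplicities. Its diagram is by definition that of $U$.

Let $(\beta,\gamma)$ be a base. Then $U$ can be reflected at $1$: otherwise $\gamma+\N\beta\subseteq\roots$ by \ref{F:string}, against Lemma \ref{lemma:log}. Let $n=-c_{12}$, computed for $U$. By \ref{F:reflection}, $(-\beta,\gamma+n\beta)$ is a base, and hence so is $(\gamma+n\beta,-\beta)$. Starting from $(\alpha_1,\alpha_2)$ and iterating, we obtain bases $B_k=(\beta_k,-\beta_{k-1})$, $k\ge0$, where
\[
\beta_{-1}=-\alpha_2,\qquad \beta_0=\alpha_1,\qquad \beta_{k+1}=n_k\beta_k-\beta_{k-1},\qquad n_k\in\N_0 .
\]

We have $\det(\beta_{k-1},\beta_k)=1$. Since $B_k$ is a base, the cone spanned by $\beta_{k-1}$ and $\beta_k$ contains no other roots. So $\beta_0,\beta_1,\dots$ are consecutive roots, listed counterclockwise. As $\roots_+$ is infinite, this list never reaches $\alpha_2$. Hence the $\beta_k$, $k\geq0$, are positive and pairwise non-proportional. Also $\beta_1\ne\alpha_2$, that is $n_0\ne0$, which means that $\qt_{12}\ne1$.

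We claim that two bases $B_k$ and $B_l$, $k<l$, have the same diagram. If $q_{11},\qt_{12},q_{22}$ are roots of unity, this holds because all labels lie in the finite group that they generate. Otherwise choose a homomorphism $\pi:\ku^\times\to\Q$ that does not kill all three. Then $\alpha\mapsto\pi(q(\alpha,\alpha))$ is a non-zero binary quadratic form, so it vanishes on at most two lines. Thus, for all large $k$, $q(\beta_k,\beta_k)$ is not a root of unity, and Remark \ref{rem:cartan-vertex} applies to the reflection of $B_k$. So $B_k$ and $B_{k+2}$ have the same diagram for large $k$, and the claim follows.

Let $w\in SL_2(\Z)$ map $B_k$ to $B_l$. By \ref{F:twist}, $w$ preserves $\roots$ and the multiplicities. It also preserves the orientation, so it takes consecutive roots to consecutive roots. Hence $w\beta_j=\beta_{j+l-k}$ for all $j\ge k$, and $w$ has infinite order.
\end{proof}

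\begin{lemma}\label{lemma:asymptotes}
There are real numbers $0<\mu<\nu$ with the following properties.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{it:bounded} The quadratic form $(a-\mu b)(a-\nu b)$ is bounded on $\roots$.
\item\label{it:supply} For every $K\in\N$, there is a sequence of distinct positive roots $\gamma=(a,b)$ with $a/b\to\mu$, all of which satisfy
\[
m_\gamma=1,\qquad b\equiv\pm1 \pmod{K!},\qquad \qt(\alpha_1,\gamma)\neq1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $w$ as in Lemma \ref{lemma:symmetry}. Having infinite order, it satisfies $|\operatorname{tr}w|\ge2$. Replacing $w$ by $-w$ if necessary, we may assume that $\operatorname{tr}w\ge2$. If $\operatorname{tr}w=2$, then $w^n\alpha_i=\alpha_i+n(w\alpha_i-\alpha_i)$ for all $n$ and $i$, against Lemma \ref{lemma:log}. So $w$ has irrational eigenvalues $\lambda>1$ and $\lambda^{-1}$, and its eigenlines contain no non-zero lattice point.

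Consequently, for $0\ne\alpha\in\Z^2$, the quotient $|w^n\alpha|/\lambda^{|n|}$ lies between two positive constants. Moreover the line through $w^n\alpha$ tends to one eigenline as $n\to+\infty$, and to the other as $n\to-\infty$. Since $\roots\subseteq\N_0^2\cup-\N_0^2$, the eigenlines have equations $a=\mu b$ and $a=\nu b$ with $0<\mu<\nu$.

\ref{it:bounded} Each orbit of $\langle w\rangle$ in $\roots$ has $2\log_\lambda n+O(1)$ elements $\beta$ with $|\beta|\le n$. By Lemma \ref{lemma:log} there are only finitely many orbits. The form $(a-\mu b)(a-\nu b)$ is constant on each of them, because $w$ multiplies one of its factors by $\lambda$ and the other by $\lambda^{-1}$.

\ref{it:supply} The $q_{ij}$ generate a finitely generated abelian group $G$, and $\qt_{12}\ne1$. So there is $M\in\N$ such that $\qt_{12}$ is not an $M$-th power in $G$. Let $n$ tend to $+\infty$ or to $-\infty$, whichever leads to the line $a=\mu b$, through multiples of the order of $w$ in $SL_2(\Z/MK!\,\Z)$. Let $\gamma$ be the positive one of the roots $\pm w^n\alpha_2$. Then $m_\gamma=1$ and $\gamma\equiv\pm\alpha_2\pmod{MK!}$. In particular $\qt(\alpha_1,\gamma)$ equals $\qt_{12}^{\,\pm1}$ times an $M$-th power in $G$, so it is not $1$.
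\end{proof}

\subsection{Proof of Theorem \ref{th:rank2}}\label{subsec:proof}
We shall find two lattice points at which the products \eqref{eq:nonroot} differ in exactly one factor.

\subsubsection{A cone without roots}
Choose $\mu<\sigma<\tau<\nu$ and let
\[
\cC=\{(a,b)\in\N^2:\sigma b\le a\le\tau b\}.
\]
By Lemma \ref{lemma:asymptotes} \ref{it:bounded}, $\cC$ contains only finitely many roots. After shrinking the interval $[\sigma,\tau]$, it contains none. Thus $\roots_+$ is the disjoint union of
\[
\roots_1=\{(a,b)\in\roots_+:a>\tau b\}\quad\text{and}\quad\roots_2=\{(a,b)\in\roots_+:a<\sigma b\}.
\]
By a \emph{pair} we mean an element $p=(\beta,\gamma)$ of $\roots_1\times\roots_2$. Any $\alpha\in\cC$ can be written uniquely as $x\beta+y\gamma$ with $x,y\in\Q$, and $x,y>0$. Set
\[
\varphi_p(\alpha)=\begin{cases}\qt(\beta,\gamma)^{m_\beta m_\gamma e_\beta(x)e_\gamma(y)} & \text{if } x,y\in\N,\\ 1&\text{otherwise.}\end{cases}
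\]
No point of $\cC$ is a positive combination of roots from just one of the sets $\roots_1$, $\roots_2$. Hence \eqref{eq:nonroot} becomes
\begin{equation}\label{eq:product}
\prod_p\varphi_p(\alpha)=1\qquad\text{for all }\alpha\in\cC .
\end{equation}

\subsubsection{Three kinds of pairs}
Lemma \ref{lemma:asymptotes} \ref{it:bounded} has two further consequences. First, a positive root $(a,b)$ satisfies $a\le\nu b+O(1)$. So by Lemma \ref{lemma:log} there are $O(\log n)$ positive roots of level at most $n$, and therefore
\[
\sum_{\alpha_1\neq\beta\in\roots_+}(\lv\beta)^{-1/2}<\infty .
\]
Second, a root $(a,b)\in\roots_2$ satisfies $|a-\nu b|\ge(\nu-\sigma)b$, hence $|a-\mu b|=O(1/b)$.

Put $\kappa=(\tau-\sigma)/8$. For a pair $p=(\beta,\gamma)$, put $\lv p=\max(\lv\beta,\lv\gamma)$, which is at least $(\lv\beta\cdot\lv\gamma)^{1/2}$. By the previous paragraph we can fix $T\in\N$ such that each level greater than $T$ contains at most one root of $\roots_2$, and
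\begin{equation}\label{eq:tails}
\sum_{\substack{p=(\beta,\gamma)\\ \beta\ne\alpha_1,\ \lv p>T}}\frac1{\lv p}<\kappa,
\qquad\qquad
\sum_{\substack{\gamma\in\roots_2\\ \lv\gamma>T}}\frac1{\lv\gamma}<\frac12 .
\end{equation}
We divide the pairs $p=(\beta,\gamma)$ into three classes.

\begin{enumerate}[leftmargin=*,label=\rm{(\Roman*)}]
\item\label{class:periodic} $\lv p\le T$. There are finitely many such pairs; let $\Phi$ be the product of their functions $\varphi_p$. Let $u\in\cC$ be a sufficiently divisible multiple of any point of $\cC$, so that for each of these pairs $u=x\beta+y\gamma$ with $x,y\in\N$, where $N_\beta\mid x$ if $N_\beta<\infty$ and $N_\gamma\mid y$ if $N_\gamma<\infty$. Then
\begin{equation}\label{eq:periodic}
\Phi(\alpha+u)=\Phi(\alpha)\qquad\text{for all }\alpha\in\cC .
\end{equation}

\item\label{class:rare} $\lv p>T$ and $\beta\ne\alpha_1$. Here $\beta$ and $\gamma$ both have positive level, so $\N\beta+\N\gamma$ has at most $b/\lv p$ points of level $b$. Call a point \emph{exceptional} if it lies in $\N\beta+\N\gamma$ for some pair of this class. By \eqref{eq:tails}, at most $\kappa b$ points of level $b$ are exceptional. At all other points of $\cC$, this class contributes $1$ to \eqref{eq:product}.

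\medbreak
\item\label{class:main} $\lv p>T$ and $\beta=\alpha_1$. Call an integer \emph{active} if it is greater than $T$ and is the level of a root $\gamma\in\roots_2$ with $\qt(\alpha_1,\gamma)^{m_\gamma}\ne1$. For a pair of this class, $\varphi_p(\alpha)=1$ unless $\lv\gamma$ is active and divides $\lv\alpha$.
\end{enumerate}

\subsubsection{Two levels}
Let $r=\lv u$ and let $K\ge r$ be a large integer. By Lemma \ref{lemma:asymptotes} \ref{it:supply}, some active integer has no prime factor $\le K$. Let $d$ be the least one. Then $d>K$, $d$ is coprime to $r$, and \emph{no active integer other than $d$ divides $d$}.

Let $J=\lfloor d/r\rfloor$ and consider the integers $d+jr$, $1\le j\le J$. They are coprime to $r$ and at most $2d$. So an active integer $h$ that divides one of them is coprime to $r$ and at most $2d$, and it divides at most $J/h+1$ of them. By \eqref{eq:tails}, at most $J/2+O(\log d)$ of them have an active divisor, where the implied constant does not depend on $K$. We take $K$ so large that this bound is less than $J$ and that $\kappa d>1$. Then we can fix $j\in\{1,\dots,J\}$ such that \emph{no active integer divides $d+jr$}.

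\subsubsection{The contradiction}
Let $\gamma$ be the unique root of $\roots_2$ of level $d$. The points of $\cC$ of level $d$ have the form $\alpha=x\alpha_1+\gamma$, where $x$ runs through at least $8\kappa d-1$ consecutive positive integers. Since $N_{\alpha_1}\ge2$, at least $4\kappa d-1$ of them satisfy $N_{\alpha_1}\nmid x$. By \ref{class:rare}, $\alpha$ is exceptional for at most $\kappa d$ values of $x$, and $\alpha+ju$ is exceptional for at most $2\kappa d$ values. As $\kappa d>1$, we can choose $x$ so that $N_{\alpha_1}\nmid x$ and neither $\alpha$ nor $\alpha+ju$ is exceptional.

Both points lie in $\cC$, and we evaluate \eqref{eq:product} at each. The class \ref{class:rare} contributes to neither. At $\alpha+ju$, of level $d+jr$, the class \ref{class:main} does not contribute. At $\alpha$, it contributes only through the pair $(\alpha_1,\gamma)$, for which $m_{\alpha_1}=e_{\alpha_1}(x)=e_\gamma(1)=1$. Hence
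\[
\Phi(\alpha+ju)=1\qquad\text{and}\qquad\Phi(\alpha)\,\qt(\alpha_1,\gamma)^{m_\gamma}=1 .
\]
By \eqref{eq:periodic}, $\qt(\alpha_1,\gamma)^{m_\gamma}=1$. This is impossible, since $d$ is active. \qed

\end{document}
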